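\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deft}{Definition}[section]
\newtheorem{rque}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Bb}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Trend to equilibrium for the linear Boltzmann equation:\\ the sharp range of the geometric criterion}
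\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han-Kwan and L\'eautaud proposed to characterize exponential convergence to equilibrium for the degenerate linear Boltzmann equation by the positivity of the Lebeau constant. In dimension $d\ge2$, we determine exactly the spaces $L^p_xL^q_{v,v'}$ of collision kernels in which this criterion is valid. On the torus with an arbitrary potential, the range is $p\ge d$, $q>2$, $\frac1p+\frac2q\le1$. In Lipschitz domains with specular reflection, it is $p\ge d$, $q>2$, $\frac2p+\frac2q\le1$. The kernel need not be continuous or coercive, and we identify the best decay rate.

The Hilbert--Schmidt case $(p,q)=(\infty,2)$, in which the criterion was first stated, is a forbidden endpoint: we give a counterexample that satisfies all the original hypotheses. We prove that the correct criterion in that case is an isoperimetric inequality in phase space. Finally, for every integrable kernel, convergence without a rate is equivalent to the almost everywhere geometric control condition.
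\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the large time behavior of the linear Boltzmann equation
\begin{equation}\label{B}
\partial_tf+v\cdot\nabla_xf-\nabla V\cdot\nabla_vf=\int_{\R^d}\big[k(x,v',v)f(v')-k(x,v,v')f(v)\big]\,dv'
\end{equation}
on the phase space $Z=\Omega\times\R^d$, $d\ge1$, in two geometries.

\smallskip
\noindent{\bf (T)} $\Omega$ is the torus $\T^d$.

\noindent{\bf (D)} $\Omega\subset\R^d$ is a bounded connected Lipschitz open set with piecewise $C^1$ boundary, on which particles are specularly reflected.

\smallskip
The potential belongs to $W^{2,\infty}(\Omega)$ and is normalized by $\int_\Omega e^{-V}dx=1$. We write
\begin{gather*}
\Mc(v)=(2\pi)^{-d/2}e^{-|v|^2/2},\qquad dM=\Mc\,dv,\qquad d\mu=e^{-V}dx\,dM,\\
\ka(x,v,v')=\frac{k(x,v,v')}{\Mc(v')},\qquad b(x,v)=\int\ka(x,v,v')\,dM(v').
\end{gather*}
Thus $\mu$ is the Maxwellian equilibrium and $b$ is the collision frequency. For $1\le p,q\le\infty$ we set
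\[
\|\ka\|_{p,q}=\Big\|\,x\mapsto\|\ka(x,\cdot,\cdot)\|_{L^q(M\otimes M)}\Big\|_{L^p(\Omega)}.
\]
The following conditions will be discussed. The last three are those of \cite{HKL}.

\smallskip
\noindent{\bf A0.} $k$ is measurable and nonnegative, and $\int b\,d\mu<\infty$.

\noindent{\bf A1.} $k$ is continuous on $\overline\Omega\times\R^d\times\R^d$.

\noindent{\bf A2.} $\int\ka(x,v',v)\,dM(v')=b(x,v)$ almost everywhere.

\noindent{\bf A3.} $\|\ka\|_{\infty,2}<\infty$.

\smallskip
\emph{Our only standing assumptions are {\bf A0} and {\bf A2}.} They say that $\mu$ is stationary and that the mean collision rate at equilibrium is finite. The kernel may vanish on large sets, and one looks for geometric conditions equivalent to

\noindent$\bullet$ {\bf P1}: convergence of every solution to an equilibrium;

\noindent$\bullet$ {\bf P1'}: convergence at a uniform exponential rate.

\medskip
For free transport on the torus, {\bf P1'} was characterized in $L^1$ by Bernard and Salvarani \cite{BS} and by Mokhtar-Kharroubi \cite{MK14}. Han-Kwan and L\'eautaud \cite{HKL} treated potentials and general kernels satisfying {\bf A1}--{\bf A3}. They showed that {\bf P1} is equivalent to an almost everywhere geometric control condition. Their Theorem~2.3 states that, on the torus, {\bf P1'} is equivalent to the positivity of the Lebeau constant $C^-(\infty)$. It uses a further weighted assumption {\bf A3'}, which always holds when $b$ is bounded. With specular reflection they proved one implication, for factorized kernels that are coercive in velocity, and they conjectured the general equivalence \cite[Section 11]{HKL}. (Numbers refer to the arXiv version of \cite{HKL}.)

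Later works made the sufficiency of geometric control quantitative, for collision operators with a minorization or a spectral gap in velocity. We refer to Evans and Moyano \cite{EM} on the torus, and to Dietert, H\'erau, Hutridurga and Mouhot \cite{DHHM} and Bernou \cite{Ber} with boundaries. Another line of work obtains spectral information from the compactness of the collided part of the semigroup, for bounded ``regular'' collision operators; see \cite{MK05,LS,LL}. The spectrum of \eqref{B} is also studied in \cite{HKL2}.

In this article we ask for which kernels the criterion $C^-(\infty)>0$ is true. It guarantees that every particle collides. It does not guarantee that a collision removes the particle from a thin bundle of trajectories. We find the exact integrability that enforces this second property. It turns out that {\bf A3} just fails to do so, and that \cite[Theorem 2.3]{HKL} is false as stated when $d\ge2$.

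\section{Overview of the paper}

\subsection{Some definitions}

Let $\phi_t=(X_t,\Xi_t)$ be the flow of $H=\frac12|v|^2+V(x)$, with specular reflections in case {\bf (D)}. We use the classical facts recalled in \cite[Section 9]{HKL}. Outside an invariant null set, which we discard, the flow is defined for all times. A trajectory has finitely many reflections in a bounded time interval, all at $C^1$ points of $\partial\Omega$. The flow preserves $H$ and the Lebesgue measure, hence $\mu$.

We work with the unknown $u=f/(e^{-V}\Mc)$. The norm of $L^r=L^r(Z,\mu)$ is written $\|\cdot\|_r$. The symbol $\|\cdot\|$ stands for the $L^2$ norm, which is the weighted norm of \cite{HKL}, and for the operator norm on $L^2$. We denote by $S_t$ the semigroup of \eqref{B}, constructed in Section~\ref{s:prelim}, and by $P$ the orthogonal projection onto its fixed vectors. We also set
\[
U_tu=u\circ\phi_{-t},\qquad G_tu=U_t\big(e^{-\int_0^tb\circ\phi_s\,ds}\,u\big),\qquad R_t=S_t-G_t,\qquad \Pi u(x)=\int u(x,v)\,dM(v).
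\]
Thus $G_t$ describes the particles that have not collided, and $R_t$ the others.

\begin{deft}[\cite{HKL,Leb}]
The \emph{almost everywhere infinite time geometric control condition} (a.e.i.t.\ GCC) holds if $\int_0^\infty b(\phi_tz)\,dt>0$ for almost every $z$. The \emph{Lebeau constant} is
\[
C^-(\infty)=\sup_{T>0}C^-(T),\qquad C^-(T)=\essinf_{z\in Z}\frac1T\int_0^Tb(\phi_tz)\,dt .
\]
\end{deft}
Since $TC^-(T)$ is superadditive, $C^-(T)\to C^-(\infty)$ as $T\to\infty$.

The next definitions involve the whole kernel. For any measurable $\ka\ge0$, let $J_\ka$ be the measure $\ka(x,v,v')e^{-V}dx\,dM(v)\,dM(v')$ on pairs $z=(x,v)$, $z'=(x,v')$. Then $J_\ka(E,F):=J_\ka(E\times F)$ is the flux of collisions from $E$ to $F$. For the kernel of \eqref{B} we write $J$. By {\bf A2}, both marginals of $J$ equal $b\mu$.

\begin{deft}
The \emph{recycling rate} of $\ka$ at scale $\eps\in(0,1]$ is
\[
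\rho_\ka(\eps)=\sup_{0<\mu(A)\le\eps}\frac1{\mu(A)}\int_0^1J_\ka(\phi_tA,\phi_tA)\,dt ,\qquad\text{and}\qquad[\ka]:=\rho_\ka(1).
\]
The kernel is \emph{non-concentrating} if $\rho_\ka(\eps)\to0$ as $\eps\to0$.
\end{deft}
Both quantities are monotone and subadditive in $\ka$.

\begin{deft}
The \emph{perimeter} of $E\subset Z$ along the flow and the \emph{Cheeger constant} of \eqref{B} are
\[
\Per(E)=\liminf_{s\to0^+}\frac{\mu(\phi_sE\setminus E)}s,\qquad h=\inf_{0<\mu(E)\le1/2}\frac{\Per(E)+J(E,E^c)}{\mu(E)} .
\]
\end{deft}

\begin{deft}
Let $\theta=1$ in case {\bf (T)} and $\theta=2$ in case {\bf (D)}. A pair $(p,q)\in[1,\infty]^2$ is \emph{admissible} if
\[
p\ge d,\qquad p>1,\qquad q>2,\qquad\frac\theta p+\frac2q\le1 .
\]
\end{deft}

\subsection{Convergence to equilibrium}

For {\bf P1}, the assumptions {\bf A1} and {\bf A3} of \cite[Theorems 2.1, 5.1 and 10.2]{HKL} can be removed altogether.

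\begin{thm}\label{t:conv}
The following statements are equivalent.
\begin{enumerate}[(i.)]
\item The a.e.i.t.\ GCC holds.
\item For every $u_0\in L^2$, $S_tu_0$ converges in $L^2$ as $t\to\infty$.
\end{enumerate}
In that case the limit is $Pu_0$, and $\|S_t-P\|_{L^\infty\to L^2}\to0$. The $\sigma$-algebra of flow-invariant sets $O$ with $J(O,O^c)=0$ is generated by a finite or countable partition $(O_j)$, and $Pu_0$ is the average of $u_0$ on each $O_j$.
\end{thm}

\subsection{Exponential convergence to equilibrium}

The next two theorems are our main result. We write $\|\cdot\|_{\rm ess}$ for the distance to the compact operators. Let $\lambda_*\in[0,\infty]$ be the infimum of $-\operatorname{Re}\lambda$ over the nonzero eigenvalues $\lambda$ of the generator of $S_t$.

\begin{thm}[The criterion]\label{t:main}
Assume that $\|\ka\|_{p,q}<\infty$ for an admissible pair $(p,q)$. The following statements are equivalent.
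\begin{enumerate}[(a.)]
\item $C^-(\infty)>0$.
\item There are $C,\gamma>0$ such that $\|S_t-P\|\le Ce^{-\gamma t}$ for all $t\ge0$.
\end{enumerate}
If they hold, $P$ has finite rank. Whether they hold or not,
\begin{equation}\label{formula}
\|S_T\|_{\rm ess}=e^{-TC^-(T)}\quad(T>0),\qquad-\lim_{t\to\infty}\frac1t\log\|S_t-P\|=\min\{C^-(\infty),\lambda_*\}.
\end{equation}
\end{thm}

\begin{thm}[Optimality]\label{t:sharp}
Let $d\ge2$, and let $(p,q)$ be a pair that is not admissible in case {\bf (T)}, respectively {\bf (D)}. There are a smooth potential on $\T^d$, respectively a ball or a cube with constant potential, and a positive symmetric kernel with $\|\ka\|_{p,q}<\infty$, such that $C^-(\infty)>0$, every solution converges to the Maxwellian, and
\[
\|S_t-P\|=1\qquad\text{for all }t\ge0 .
\]
For $(p,q)=(\infty,2)$, one can take the torus or the cube, with $V=0$. The kernel then satisfies {\bf A1}, {\bf A2}, {\bf A3} and {\bf A3'}, and $b$ is continuous and lies between two positive constants.
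\end{thm}

Theorem~\ref{t:main} is derived from a statement that involves no Lebesgue exponent.

\begin{thm}\label{t:NC}
The implication (b.)$\Rightarrow$(a.) holds for every kernel. If $\ka$ is non-concentrating, then $R_T$ is compact on $L^2$ for every $T$, and all the conclusions of Theorem~\ref{t:main} hold.
\end{thm}

Our last result solves {\bf P1'} under {\bf A3}, where the Lebeau constant does not suffice.

\begin{thm}[Isoperimetric criterion]\label{t:cheeger}
Assume that $[\ka]<\infty$, which is the case under {\bf A3}. The following statements are equivalent.
\begin{enumerate}[(1)]
\item $h>0$.
\item There are $C,\gamma>0$ such that $\|S_tu_0-\int u_0\,d\mu\|\le Ce^{-\gamma t}\|u_0\|$ for all $u_0\in L^2$ and $t\ge0$.
\end{enumerate}
The implication (2)$\Rightarrow$(1) holds for every kernel.
\end{thm}

Let us describe the proofs and the origin of the ideas. Under our hypotheses the gain operator is in general unbounded on $L^2$. The dissipation controls the collisions that change the value of $u$ substantially. The other collisions connect points of one level set of $u$, and are controlled by $[\ka]$. This reduction to sets is in the spirit of Maz'ya's truncation method, and it allows us to reach the boundary of the admissible range.

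On the torus, the bound on $[\ka]$ is a weak type estimate for the X-ray transform along characteristics, with the exponents of Drury \cite{Dru} and Christ \cite{Chr}. In a domain, it follows from Serre's inequality for positive tensors \cite{Ser}. That inequality applies because the velocity has bounded variation along billiard trajectories, an observation in the spirit of \cite{Sin}.

The use of domination to prove compactness is borrowed from \cite{MK05}. Theorem~\ref{t:conv} is close in spirit to the convergence theorems for partially integral semigroups \cite{PR,GG}. Formula \eqref{formula} is the analogue of Lebeau's formula for damped waves \cite{Leb}, and Theorem~\ref{t:cheeger} is a hypocoercive counterpart of the inequality of Lawler and Sokal \cite{LSo}.

\subsection{Organization of the paper}

Section~\ref{s:rem} compares our results with \cite{HKL}. Part~1 deals with general kernels and contains the proofs of Theorems~\ref{t:conv}, \ref{t:NC} and~\ref{t:cheeger}. Part~2 is devoted to the admissible range: Theorem~\ref{t:main} is proved in Section~\ref{s:range}, and Theorem~\ref{t:sharp} in Section~\ref{s:cex}. The averaging lemma that we need is recalled in the appendix.

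\section{Remarks and examples}\label{s:rem}

\subsection{About the Hilbert--Schmidt assumption}

The proof of \cite[Corollary B.1]{HKL} approximates $\ka(x,\cdot,\cdot)$ in $L^2(M\otimes M)$ uniformly with respect to $x$. Assumptions {\bf A1}--{\bf A3} do not allow this, and our counterexample exploits that point. The criterion is restored if the family $\{\ka(x,\cdot,\cdot)\}_x$ is relatively compact in $L^2(M\otimes M)$, or if $d=1$ (Proposition~\ref{p:HS}). It also holds if $\|\ka\|_{\infty,q}<\infty$ for some $q>2$, which covers all kernels $\ka$ of polynomial growth.

The conjecture of \cite[Section 11]{HKL} is therefore settled as follows. Positivity of $C^-(\infty)$ is always necessary. It is not sufficient under {\bf A1}--{\bf A3'}, already in a square. In case {\bf (D)} it is sufficient for (b.) under each of the conditions above.

\subsection{About the number of equilibria}

For measurable kernels, (a.) allows several equilibria: take $V=0$ and $\ka=\one_{v_1v_1'>0}$ on $\T^d$. If $k$ and $b$ are continuous and $\Omega=\T^d$, then (a.) forces the limit to be the Maxwellian, by the unique continuation argument of \cite[Section 5.1]{HKL}. Indeed, near a point of $\omega=\{b>0\}$, the function $\one_{O_j}$ is independent of $v$ and constant along the flow, hence constant. It is then locally constant on $\bigcup_{t\ge0}\phi_{-t}\omega=Z$.

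\subsection{What is left open}

Theorem~\ref{t:sharp} shows that the range is optimal over all potentials, or over all domains. We do not determine it for each fixed geometry. On the torus with $V=0$ and $d\ge2$, the undecided pairs are those with $d/2\le p<d$ that satisfy the other admissibility conditions. We also have no geometric characterization of {\bf P1'} when $[\ka]=\infty$. In that case $h>0$ is not sufficient; see Remark~\ref{r:over}.

\part{Large time behavior for general kernels}

\section{Preliminary results}\label{s:prelim}

\subsection{Well-posedness and dissipation}

Set $Ku(x,v')=\int\ka(x,v,v')u(x,v)\,dM(v)$ and $\Cc=K-b$. Assumption {\bf A2} reads $K1=b$. For bounded $u$ and $w$ we have $|\Cc u|\le2\|u\|_\infty b\in L^1$, and
\begin{equation}\label{forms}
\langle\Cc u,w\rangle=\int\big(u(z)-u(z')\big)w(z')\,dJ,\qquad D(u):=-2\langle\Cc u,u\rangle=\int\big(u(z)-u(z')\big)^2dJ .
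\end{equation}
In particular, $D(u)=0$ implies $\Cc u=0$. A bounded function $u(t,z)$ is called a solution of \eqref{B} if, for almost every $z$,
\[
u(t,\phi_tz)=u_0(z)+\int_0^t(\Cc u)(s,\phi_sz)\,ds\qquad(t\ge0).
\]

\begin{lem}\label{l:WP}
Each $u_0\in L^\infty$ gives rise to a unique bounded solution $S_tu_0$. The operators $S_t$ extend to a strongly continuous semigroup of contractions on $L^2$, with $S_t\ge G_t\ge0$ and $S_t1=S_t^*1=1$. The adjoint $S_t^*$ is the semigroup associated with the flow $\phi_{-t}$ and the kernel $\ka(x,v',v)$. For bounded $u_0$ and $w_0$,
\begin{align}
\|u_0\|^2-\|S_Tu_0\|^2&=\int_0^TD(S_tu_0)\,dt,\label{diss}\\
\langle R_Tu_0,w_0\rangle&=\int_0^T\!\!\int(G_tu_0)(z)\,(S^*_{T-t}w_0)(z')\,dJ\,dt.\label{duh}
\end{align}
\end{lem}

\begin{proof}
For $0\le u_0\le1$, let $u^0=0$ and $u^{n+1}(t)=G_tu_0+\int_0^tG_{t-s}Ku^n(s)\,ds$. Since $G_t1+\int_0^tG_{t-s}K1\,ds=1$, this sequence increases and stays below $1$. Its limit is a solution. General bounded data are handled by linearity.

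Bounded solutions are absolutely continuous along almost every characteristic, with derivative dominated by a multiple of $b$. We may therefore differentiate products along characteristics and integrate against $\mu$. Applied to $u^2$, this gives \eqref{diss}, hence uniqueness and the extension to $L^2$. Strong continuity follows from $\|S_tu_0-U_tu_0\|_1\le2t\|b\|_1\|u_0\|_\infty$.

Let $\tilde S_t$ be the semigroup of the reversed flow and the transposed kernel. In the same way,
\[
\frac d{dt}\langle S_tu_0,\tilde S_{T-t}w_0\rangle=0,\qquad\frac d{dt}\langle G_tu_0,\tilde S_{T-t}w_0\rangle=-\langle KG_tu_0,\tilde S_{T-t}w_0\rangle .
\]
This gives $\tilde S_t=S_t^*$ and \eqref{duh}.
\end{proof}

Under {\bf A3}, this is the Dyson--Phillips series used in \cite{HKL}. The change of variable $v\mapsto-v$ turns the adjoint equation into one of the form \eqref{B}, so our results also apply to $S_t^*$. A contraction of a Hilbert space has the same fixed vectors as its adjoint, so $S_tP=PS_t=P$. Consequently, either (b.) holds or $\|S_t-P\|=1$ for all $t$.

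\subsection{Truncated kernels}

Let $\Omega_n\Subset\Omega$ be open sets increasing to $\Omega$, with $\Omega_n=\T^d$ in case {\bf (T)}. Set $\ka_n=\min(\ka,n)\one_{\Omega_n}(x)$, let $K_n$ be its gain operator, and define $R_T^n=\int_0^TS_{T-t}K_nG_t\,dt$. By \eqref{duh},
\begin{equation}\label{tail}
\langle(R_T-R^n_T)u_0,w_0\rangle=\int_0^T\!\!\int(G_tu_0)(z)\,(S^*_{T-t}w_0)(z')\,dJ_{\ka-\ka_n}\,dt .
\end{equation}

\begin{lem}\label{l:comp}
Each $R_T^n$ is compact on $L^2$. If $\Bb$ is the unit ball of $L^\infty$, then $R_T\Bb$ is relatively compact in $L^2$.
\end{lem}

\begin{proof}
The theorem of Dodds and Fremlin \cite{DF} states that if $0\le\Lambda\le\Lambda'$ are operators between two $L^2$ spaces and $\Lambda'$ is compact, then $\Lambda$ is compact. Apply it to $\Lambda u_0=K_nG_tu_0$ and $\Lambda'u_0=n\one_{\Omega_n}\Pi U_tu_0$, viewed as maps from $L^2$ to $L^2((0,T)\times Z)$. The latter is compact by Lemma~\ref{l:avg}. Hence $R_T^n$ is compact.

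By \eqref{tail}, $\|R_T-R_T^n\|_{L^\infty\to L^1}\le TJ_{\ka-\ka_n}(Z,Z)\to0$. Thus $R_T\Bb$ is totally bounded in $L^1$. It is bounded in $L^\infty$, so it is totally bounded in $L^2$.
\end{proof}

\section{Characterization of convergence to equilibrium}

We prove Theorem~\ref{t:conv}. Let $F=\int_0^\infty b\circ\phi_s\,ds$ and $Z_0=\{F=0\}$. We have $F=\int_0^tb\circ\phi_s\,ds+F\circ\phi_t$, and $F\circ\phi_t$ has the same distribution as $F$. Hence $F\circ\phi_t=F$ and $F\in\{0,\infty\}$ almost everywhere. So $Z_0$ is, up to null sets, the largest invariant set on which $b=0$. In particular, the condition $\mu(Z_0)=0$ is unchanged when time is reversed.

\medskip
\noindent(ii.)$\Rightarrow$(i.) Let $u_0=\one_{Z_0}\psi(x)$ with $\psi\in C_c^\infty(\Omega)$. Then $\Cc U_tu_0=0$, so $S_tu_0=U_tu_0$. By (ii.),
\[
\|U_su_0-u_0\|=\|S_{t+s}u_0-S_tu_0\|\to0\qquad(t\to\infty).
\]
Hence $U_su_0=u_0$ for all $s$, and $v\cdot\nabla\psi=0$ almost everywhere on $Z_0$. Since $\psi$ is arbitrary, $v=0$ almost everywhere on $Z_0$, that is, $\mu(Z_0)=0$.

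\medskip
\noindent(i.)$\Rightarrow$(ii.) Now $F=\infty$ almost everywhere, so $\eps_t:=\|G_t1\|\to0$. By Lemma~\ref{l:comp},
\begin{equation}\label{asymp}
S_t\Bb\text{ lies within distance }\eps_t\text{ of the relatively compact set }R_t\Bb .
\end{equation}

Let $\Nc$ be the set of bounded $u$ such that $D(U_tu)=0$ for all $t\ge0$. By \eqref{forms}, $\Fc=\{A:\one_A\in\Nc\}$ is a $\sigma$-algebra, $\Nc$ consists of the bounded $\Fc$-measurable functions, and $\phi_t\Fc\subset\Fc$ for $t\ge0$. On $\Nc$ we have $S_t=U_t$. Hence $\Nc\cap\Bb\subset U_{-t}S_t\Bb$ for every $t$, and \eqref{asymp} shows that $\Nc\cap\Bb$ is totally bounded in $L^2$. A non-atomic part of $\Fc$ would carry a Rademacher sequence. Therefore $\Fc$ is generated by its atoms $O_j$.

For small $t>0$, the set $O_j\cap\phi_tO_j\in\Fc$ has positive measure. So it equals $O_j$, and $\phi_tO_j=O_j$ since the flow preserves $\mu$. Thus $\Fc$ is the $\sigma$-algebra described in the theorem, and the elements of $\Nc$ are stationary.

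Let $u_0\in\Bb$. By \eqref{asymp}, its orbit has a limit point $u_\infty\in\Bb$ as $t\to\infty$. Since $\|S_tu_0\|$ is monotone, $\|S_tu_\infty\|$ is constant. By \eqref{diss}, $D(S_tu_\infty)=0$ for almost every $t$, whence $S_tu_\infty=U_tu_\infty$. The function $t\mapsto D(U_tu_\infty)$ is continuous by dominated convergence, so $u_\infty\in\Nc$. Then $\|S_tu_0-u_\infty\|$ is nonincreasing and tends to $0$, and $u_\infty=Pu_0$. By density, $S_t\to P$ strongly on $L^2$, and the range of $P$ is the closure of $\Nc$.

Finally, $S_s-P\to0$ uniformly on $R_t\Bb$. Since $S_{t+s}-P=(S_s-P)S_t$, we get from \eqref{asymp} that $\limsup_{s\to\infty}\|S_s-P\|_{L^\infty\to L^2}\le\eps_t$ for every $t$. \qed

\section{Characterization of exponential convergence}

\subsection{Necessity of the Lebeau condition}

\begin{lem}\label{l:lower}
For every kernel and every $T>0$, we have $\|S_T-P\|\ge\|G_T\|=\|G_T\|_{\rm ess}=e^{-TC^-(T)}$.
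\end{lem}

\begin{proof}
Let $m=\exp(-\int_0^Tb\circ\phi_s\,ds)$, so that $\|G_T\|=\|m\|_\infty=e^{-TC^-(T)}$. Fix $\eps>0$. Choose sets $A_n\subset\{m>\|m\|_\infty-\eps\}$ with $0<\mu(A_n)\to0$, and let $e_n=\one_{A_n}/\sqrt{\mu(A_n)}$. Then $e_n\rightharpoonup0$, and by positivity
\[
\|S_Te_n\|\ge\|G_Te_n\|\ge\|m\|_\infty-\eps .
\]
This gives the value of $\|G_T\|_{\rm ess}$. If the a.e.i.t.\ GCC holds, we can take all the $A_n$ inside one set $O_j$. Then $Pe_n\to0$, and the bound on $\|S_T-P\|$ follows. If it fails, then (b.) fails by Theorem~\ref{t:conv}, and $\|S_T-P\|=1$.
\end{proof}

\subsection{An estimate on the number of collisions}

\begin{lem}\label{l:min}
Let $\ka'\ge0$ be any kernel, and let $0\le\Phi(t)\le U_tF$ on $[0,T]$. Then
\[
\int_0^T\!\!\int\min\big(\Phi(t,z),\Phi(t,z')\big)\,dJ_{\ka'}\,dt\le\lceil T\rceil\,[\ka']\,\|F\|_1 .
\]
\end{lem}

\begin{proof}
With $A_\lambda=\{F>\lambda\}$, the left-hand side is at most $\int_0^\infty\!\int_0^TJ_{\ka'}(\phi_tA_\lambda,\phi_tA_\lambda)\,dt\,d\lambda$. Apply the definition of $[\ka']$ on each unit time interval.
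\end{proof}

For a bounded solution $u(t)=S_tu_0$, set $B_T=\int_0^T\!\int bu^2\,d\mu\,dt$ and $\Dc_T=\int_0^TD(u)\,dt$. The first quantity is finite by {\bf A0}, and the second is at most $\|u_0\|^2$. By \eqref{forms} and the Cauchy--Schwarz inequality,
\begin{equation}\label{uCu}
\int_0^T\|u\,\Cc u\|_1\,dt\le\sqrt{B_T\Dc_T}.
\end{equation}

\begin{lem}\label{l:apriori}
Assume that $[\ka]<\infty$. There is a constant $C$, depending only on $T$ and $[\ka]$, with the following property. For every bounded $u_0$, there is a function $F$ such that
\[
u(t)^2\le U_tF\ \text{ on }[0,T],\qquad B_T+\|F\|_1\le C\|u_0\|^2 .
\]
The same holds for $S_t^*$, with $U_{-t}$ in place of $U_t$.
\end{lem}

\begin{proof}
Take $F(z)=u_0(z)^2+2\int_0^T|u\,\Cc u|(s,\phi_sz)\,ds$. Then $u(t)^2\le U_tF$, and $\|F\|_1\le\|u_0\|^2+2\sqrt{B_T\Dc_T}$ by \eqref{uCu}. Integrate the inequality
\begin{equation}\label{elem}
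u(z)^2\le2\big(u(z)-u(z')\big)^2+2\min\big(u(z)^2,u(z')^2\big)
\end{equation}
against $dJ\,dt$. Lemma~\ref{l:min} gives
\[
B_T\le2\|u_0\|^2+2\lceil T\rceil[\ka]\big(\|u_0\|^2+2\sqrt{B_T}\,\|u_0\|\big).
\]
Since $B_T$ is finite, the bounds follow. Reversing the flow and transposing the kernel leaves $[\ka]$ unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{t:NC}}

Lemma~\ref{l:lower} gives (b.)$\Rightarrow$(a.). Assume now that $\ka$ is non-concentrating. Distinguishing small and large sets, we have
\[
[\ka-\ka_n]\le\max\big\{\rho_\ka(\eps),\ \eps^{-1}J_{\ka-\ka_n}(Z,Z)\big\}\qquad(0<\eps\le1).
\]
Hence $[\ka-\ka_n]\to0$. In the same way, $[\ka]<\infty$.

Let $u_0,w_0$ be bounded with $\|u_0\|,\|w_0\|\le1$, and set $a(t)=G_tu_0$, $w(t)=S^*_{T-t}w_0$ and $\Phi=a^2+w^2$. We have $a(t)^2\le U_t(u_0^2)$ and $2\int_0^T\!\int ba^2\,d\mu\,dt\le1$. Together with Lemma~\ref{l:apriori} for $S^*$, this yields $\int_0^T\!\int b\Phi\,d\mu\,dt\le C$, and $\Phi(t)\le U_tF$ for some $F$ with $\|F\|_1\le C$.

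Let $0<\delta<1$. If $0\le\alpha\le\beta$, then $\alpha\beta\le\max(\delta\beta^2,\delta^{-1}\alpha^2)$. Therefore
\[
|a(z)w(z')|\le\delta\big(\Phi(z)+\Phi(z')\big)+\delta^{-1}\min\big(\Phi(z),\Phi(z')\big).
\]
Insert this in \eqref{tail}. Use $J_{\ka-\ka_n}\le J$ for the first term and Lemma~\ref{l:min} for the second. We obtain
\[
\|R_T-R_T^n\|\le C\big(\delta+\delta^{-1}[\ka-\ka_n]\big),
\]
with $C$ independent of $n$ and $\delta$. Thus $R_T^n\to R_T$ in norm, and $R_T$ is compact by Lemma~\ref{l:comp}. The first identity in \eqref{formula} now follows from Lemma~\ref{l:lower}.

Assume (a.), and choose $T$ with $\|G_T\|<1$. The a.e.i.t.\ GCC holds, so $S_s\to P$ strongly. Since $R_T$ is compact,
\[
\|S_{T+s}-P\|\le\|G_T\|+\|(S_s-P)R_T\|<1
\]
for large $s$. This proves (b.). The rank of $P$ is finite because $\|S_T\|_{\rm ess}<1$.

It remains to prove the second identity in \eqref{formula}. If $C^-(\infty)=0$, both sides vanish. Otherwise, the restriction of $S_t$ to $\ker P$ has essential growth bound $-C^-(\infty)$, and the eigenvalues of its generator are the nonzero eigenvalues of the full generator. The growth bound of a semigroup is the maximum of its essential growth bound and of the real parts of the eigenvalues of its generator \cite[Corollary IV.2.11]{EN}. This concludes the proof. \qed

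\begin{rque}
If $b$ is bounded, non-concentration is also necessary for the compactness of $R_1$. Indeed $R_1\ge\int_0^1G_{1-t}KG_t\,dt$, so that $\langle R_1\one_A,\one_{\phi_1A}\rangle\ge e^{-\|b\|_\infty}\int_0^1J(\phi_tA,\phi_tA)\,dt$.
\end{rque}

\subsection{Proof of Theorem~\ref{t:cheeger}}

The bound $[\ka]\le\|\ka\|_{\infty,2}$ follows from the Cauchy--Schwarz inequality in $(v,v')$, which gives $J(E,E)\le\|\ka\|_{\infty,2}\,\mu(E)$.

\medskip
\noindent(2)$\Rightarrow$(1). Let $u(t)=S_t\one_E$ and $w_s=s^{-1}\int_0^sU_r\one_E\,dr$. The derivative of $w_s$ along the flow is $s^{-1}(\one_E-\one_{\phi_sE})$. Since $0\le u\le1$,
\[
\frac d{dt}\langle u,w_s\rangle\ge\langle\Cc u,w_s\rangle-s^{-1}\mu(\phi_sE\setminus E).
\]
Moreover $\langle\Cc u,\one_E\rangle=\int u(z)(\one_E(z')-\one_E(z))\,dJ\ge-J(E,E^c)$. Integrating in time and letting $s\to0$ along a suitable sequence, we get
\[
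\langle S_T\one_E,\one_E\rangle\ge\mu(E)-T\big(\Per(E)+J(E,E^c)\big).
\]
If (2) holds and $T$ is large, the left-hand side is at most $\frac34\mu(E)$ whenever $\mu(E)\le\frac12$. Hence $h\ge1/(4T)$.

\medskip
\noindent(1)$\Rightarrow$(2). If $\mu(Z_0)>0$, a set $E=Z_0\cap\{H\le c\}$ with $0<\mu(E)\le\frac12$ would give $h=0$. So the a.e.i.t.\ GCC holds. For the same reason there is only one set $O_j$, and $Pu=\int u\,d\mu$.

Both $\Per(E)$ and $J(E,E^c)$ are unchanged when $E$ is replaced by $E^c$. Apply the definition of $h$ to the level sets of a bounded function $W$ with median $m$, and use Fatou's lemma. This gives
\begin{equation}\label{cheeg}
2h\|W-m\|_1\le\liminf_{s\to0^+}\frac{\|U_sW-W\|_1}s+\int|W(z)-W(z')|\,dJ .
\end{equation}

Suppose that $\|S_t-P\|=1$ for all $t$, and fix $T>0$. Choose bounded functions $g_n$ of mean zero such that $\|g_n\|\le1$ and $\|S_{n+T}g_n\|\to1$. Let $u_n(t)=S_{n+t}g_n$. Then $\|u_n(t)\|\to1$ uniformly on $[0,T]$, and $\Dc_T(u_n)\to0$. By Lemma~\ref{l:apriori}, $B_T(u_n)$ is bounded and $u_n(t)^2\le U_tF_n$, with $F_n$ bounded in $L^1$. By Theorem~\ref{t:conv} for the adjoint,
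\[
\sup_{t\ge0}\|u_n(t)\|_1\le\sup_{t\ge n}\|S_t^*-P\|_{L^\infty\to L^2}\to0 .
\]

Set $W_n=T^{-1}\int_0^Tu_n(t)^2\,dt$, so that $\|W_n\|_1\to1$, and let $m_n$ be a median of $W_n$. We have
\[
\|U_s(u_n(t)^2)-u_n(t+s)^2\|_1\le2\int_t^{t+s}\|u_n\,\Cc u_n\|_1\,dt' .
\]
With \eqref{uCu}, this bounds the first term on the right of \eqref{cheeg} by $2T^{-1}(1+\sqrt{B_T\Dc_T})$. The second term is at most $2T^{-1}\sqrt{B_T\Dc_T}$, by the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{flat}
\|W_n-m_n\|_1\le\frac1{hT}+o(1),\qquad m_n\ge1-\frac1{hT}-o(1).
\end{equation}

Fix $l$, independent of $T$, such that $\ka_l\ne0$, and let $b_l=\int\ka_l\,dM(v')\le l$. Integrating \eqref{elem} against $dJ_{\ka_l}\,dt$ gives
\[
T\int b_lW_n\,d\mu\le2\Dc_T(u_n)+2l\int_0^T\!\!\int_{\Omega_l}(\Pi|u_n|)^2e^{-V}dx\,dt .
\]
The functions $\Pi|u_n|$ tend to $0$ in $L^1$. They are dominated by the functions $\Pi U_t\sqrt{F_n}$, which form a relatively compact sequence in $L^2((0,T)\times\Omega_l)$ by Lemma~\ref{l:avg}. By Vitali's theorem, the right-hand side tends to $0$. With \eqref{flat} we obtain
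\[
\Big(1-\frac1{hT}\Big)\int b_l\,d\mu\le\frac l{hT},
\]
which is false for large $T$. \qed

\part{The range of admissible kernels}

\section{Application to kernels in Lebesgue spaces}\label{s:range}

We say that $E^*\subset Z$ \emph{surrounds} $E$ if $\phi_sE\subset E^*$ for all $|s|\le1$. We write $\beta_E=\Pi\one_E$, and $p'$ for the exponent conjugate to $p$. The geometry enters through the following inequality.

\begin{prop}\label{p:key}
Let $d\le p<\infty$ and $p>1$. If $E^*$ surrounds $E$, then
\begin{equation}\label{key}
\big\|\beta_E^{1+\theta/p}\big\|_{L^{p'}(\Omega)}\le C\mu(E^*),
\end{equation}
where $C$ depends only on $\Omega$, $V$ and $p$.
\end{prop}

\subsection{Proof of Theorem~\ref{t:main}}

We take Proposition~\ref{p:key} for granted here. The measures are finite, so we may lower $p$ and $q$ and assume that $p<\infty$ and $\theta/p+2/q=1$. We claim that every kernel $\ka'\ge0$ satisfies
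\begin{equation}\label{bracket}
[\ka']\le C\|\ka'\|_{p,q}.
\end{equation}
Since $2/q'=1+\theta/p$, H\"older's inequality and \eqref{key} give, whenever $E^*$ surrounds $E$,
\[
J_{\ka'}(E,E)\le C\int_\Omega\|\ka'(x)\|_{L^q}\,\beta_E^{2/q'}dx\le C\|\ka'\|_{p,q}\,\mu(E^*).
\]
Given $A$, let $W=\int_0^1\one_{\phi_tA}\,dt$ and $W^*=\int_{-1}^2\one_{\phi_tA}\,dt$. Then $\{W^*>\lambda\}$ surrounds $E_\lambda=\{W>\lambda\}$, and
\[
\int_0^1J_{\ka'}(\phi_tA,\phi_tA)\,dt\le\int\min\big(W(z),W(z')\big)\,dJ_{\ka'}=\int_0^\infty J_{\ka'}(E_\lambda,E_\lambda)\,d\lambda\le C\|\ka'\|_{p,q}\|W^*\|_1 .
\]
As $\|W^*\|_1=3\mu(A)$, this proves \eqref{bracket}.

Next, \emph{bounded kernels are non-concentrating}. It suffices to consider the kernel $1=\one_{\Omega_n}+\one_{\Omega\setminus\Omega_n}$. By \eqref{bracket}, $[\one_{\Omega\setminus\Omega_n}]\le C|\Omega\setminus\Omega_n|^{1/p}\to0$. For fixed $n$,
\[
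\int_0^1J_{\one_{\Omega_n}}(\phi_tA,\phi_tA)\,dt\le C\|\Pi U_t\one_A\|^2_{L^2((0,1)\times\Omega_n)}=o(\mu(A))\qquad\text{as }\mu(A)\to0 .
\]
Here we used Lemma~\ref{l:avg} and the weak convergence of $\one_A/\sqrt{\mu(A)}$ to $0$.

Finally, $\|(\ka-N)_+\|_{p,q}\to0$ as $N\to\infty$, by dominated convergence. This holds also for $q=\infty$, because $p$ is finite. Since $\rho_\ka\le N\rho_1+[(\ka-N)_+]$, the kernel $\ka$ is non-concentrating, and Theorem~\ref{t:NC} applies. \qed

\subsection{The case of the torus}

We prove Proposition~\ref{p:key} in case {\bf (T)}. Fix $\tau\in(0,1]$ with $\tau^2\|\nabla^2V\|_\infty\le\frac14$, and lift the characteristics to $\R^d$. For $|t|\le\tau$, the formula $X_t=x+tv-\int_0^t(t-s)\nabla V(X_s)\,ds$ gives
\[
|X_t(x,v)-X_t(x,w)|\ge\tfrac12|t||v-w|,\qquad\Mc(v)\le Ce^{-|X_t(x,v)-x|^2/4}.
\]
Change variables from $v$ to $X_t$ and sum over the periods. For every Borel function $g\ge0$ on $\T^d$, we get the dispersion estimate
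\begin{equation}\label{disp}
\int g(X_t(x,v))\,dM(v)\le C|t|^{-d}\|g\|_{L^1}\le C|t|^{-p}\|g\|_{L^1}\qquad(0<|t|\le\tau).
\end{equation}
Set $a=(p+1)/2$, so that $1<a<p$, and define $\Xc g(z)=\int_0^\tau g(X_t(z))\,dt$.

\begin{lem}\label{l:xray}
For bounded $g\ge0$ and $\lambda>0$, we have $\mu\{\Xc g>\lambda\}\le C(\|g\|_{L^a}/\lambda)^{p+1}$.
\end{lem}

\begin{proof}
By homogeneity we may take $\lambda=1$. Let
\[
Y=\Big\{(x,v):\ \int_{-\tau}^\tau g(X_r)\,\one_{g(X_r)\le g(x)}\,dr\ge\tfrac12\Big\},\qquad X_r=X_r(x,v).
\]
Suppose that $\Xc g(z)>1$, and consider the measure $d\nu=g(X_t(z))\,dt$ on $[0,\tau]$. If $\phi_tz\notin Y$, then
\[
\nu\{s:\ g(X_s(z))\le g(X_t(z))\}<\tfrac12 .
\]
These sublevel sets are nested, so the times $t$ with $\phi_tz\notin Y$ form a set of $\nu$-measure at most $\frac12$. Hence $\int_0^\tau(g\one_Y)(\phi_tz)\,dt\ge\frac12$. Integrating in $z$ and using the invariance of $\mu$, we find
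\[
\mu\{\Xc g>1\}\le C\int_{\T^d}g(x)\,\beta_Y(x)\,dx .
\]

Fix $x$ with $\ell:=g(x)>0$. In the definition of $Y$, the times $|r|\le1/(8\ell)$ contribute at most $\frac14$. So, for $(x,v)\in Y$, the quantity $I(v)=\int_{1/(8\ell)\le|r|\le\tau}g(X_r)\,dr$ is at least $\frac14$. By Minkowski's inequality and \eqref{disp} applied to $g^a$,
\[
\|I\|_{L^a(M)}\le C\|g\|_{L^a}\int_{1/(8\ell)}^\infty r^{-p/a}\,dr=C\ell^{p/a-1}\|g\|_{L^a}.
\]
Thus $\beta_Y(x)\le Cg(x)^{p-a}\|g\|_{L^a}^a$. Since $1+p-a=a$, we obtain $\mu\{\Xc g>1\}\le C\|g\|_{L^a}^{2a}$, as claimed.
\end{proof}

If $\phi_tz\in E$ for some $t\in[0,\tau]$, then $z\in E^*$. Therefore, by Lemma~\ref{l:xray},
\[
\tau\int_Eg\,d\mu\le\int_{E^*}\Xc g\,d\mu\le\int_0^\infty\min\big\{\mu(E^*),\mu\{\Xc g>\lambda\}\big\}\,d\lambda\le C\|g\|_{L^a}\,\mu(E^*)^{p/(p+1)}.
\]
By duality, $\|\beta_E\|_{L^{a'}}\le C\mu(E^*)^{p/(p+1)}$. Since $a'=(1+1/p)p'$, this is \eqref{key}. \qed

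\subsection{The case of specular reflection}

We now prove Proposition~\ref{p:key} in case {\bf (D)}. We use Serre's inequality \cite[Theorem 2.3]{Ser}, applied in a large ball. If $\mathsf A$ is a bounded, compactly supported field of nonnegative symmetric matrices on $\R^d$, and its row-wise divergence is a finite measure, then
\begin{equation}\label{serre}
\|(\det\mathsf A)^{1/d}\|_{L^{d'}(\R^d)}\le C_d\,|\Div\mathsf A|(\R^d).
\end{equation}
For $d=1$ this is the elementary bound of a function by its total variation.

Consider the invariant energy shells $\Sigma_j=\{j-1\le H-\inf V<j\}$, $j\ge1$. On $\Sigma_j$ we have $|v|^2\le2j$, and both $\Mc$ and the density of $\mu$ are comparable to $e^{-j}$.

\begin{lem}\label{l:BV}
For $z\in\Sigma_j$, the total variation of $t\mapsto\Xi_t(z)$ on $[-1,1]$ is at most $Cj$.
\end{lem}

\begin{proof}
Since $\Omega$ is Lipschitz, a partition of unity provides a smooth vector field $\mathsf N$ such that $\mathsf N\cdot n\ge1$ wherever the outer normal $n$ is defined. At a reflection, $\Xi_t$ jumps by $-\delta n$ with $\delta\ge0$, so $\mathsf N(X_t)\cdot\Xi_t$ decreases by at least $\delta$. Between reflections, this quantity and its derivative are $O(j)$. Hence the sum of the jumps $\delta$ is $O(j)$. Between reflections we also have $|\dot\Xi_t|\le\|\nabla V\|_\infty$.
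\end{proof}

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$. Set $E_j^*=E^*\cap\Sigma_j$ and
\[
w=\int\chi(t)\,U_t\one_{E_j^*}\,dt,\qquad\mathsf A(x)=\one_\Omega(x)\int v\otimes v\;w(x,v)\,dv .
\]
Then $0\le w\le1$, and $w=1$ on $E\cap\Sigma_j$. For $\psi\in C_c^\infty(\R^d;\R^d)$, the invariance of the Lebesgue measure gives
\[
\int\mathsf A:\nabla\psi\,dx=\int_{E_j^*}\int\chi(t)\,\Xi_t\cdot\frac d{dt}\psi(X_t)\,dt\,dz .
\]
Integrate by parts in $t$ and use Lemma~\ref{l:BV}. We find
\begin{equation}\label{div}
|\Div\mathsf A|(\R^d)\le Cj\,|E_j^*|\le Cje^j\mu(E^*).
\end{equation}

Let $Q=\{v:(x,v)\in E\cap\Sigma_j\}$, and let $m_j(x)$ be its Lebesgue measure. If $m_j(x)>0$, then $\mathsf A(x)$ is invertible and $\int_Q\mathsf A^{-1}v\cdot v\,dv\le d$. So at least half of $Q$ lies in the ellipsoid $\{\mathsf A^{-1}v\cdot v\le2d/m_j\}$, whose volume is $C(\det\mathsf A)^{1/2}m_j^{-d/2}$. Hence
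\[
m_j^{d+2}\le C\det\mathsf A .
\]
Set $r=(1+2/d)d'$. By \eqref{serre} and \eqref{div}, $\|m_j\|_{L^r}\le C(je^j\mu(E^*))^{d/(d+2)}$. Since $\beta_E\le C\sum_je^{-j}m_j$, we may sum over $j$, and we obtain
\[
\|\beta_E^{1+2/d}\|_{L^{d'}}\le C\mu(E^*).
\]
For $p\ge d$, H\"older's inequality then gives
\[
\|\beta_E^{1+2/p}\|_{L^{p'}}\le\|\beta_E^{1+2/d}\|_{L^{d'}}^{d/p}\,\|\beta_E\|_{L^1}^{1-d/p}\le C\mu(E^*).
\]
This proves Proposition~\ref{p:key}. \qed

\subsection{The case of Hilbert--Schmidt kernels}

\begin{prop}\label{p:HS}
Assume {\bf A3}. Then $\ka$ is non-concentrating if $\{\ka(x,\cdot,\cdot)\}_x$ is relatively compact in $L^2(M\otimes M)$. It is also non-concentrating if $d=1$ and {\bf A1} holds.
\end{prop}

\begin{proof}
In the first case, $[(\ka-N)_+]\le\|(\ka-N)_+\|_{\infty,2}\to0$, and bounded kernels are non-concentrating.

In the second case, let $\ka^R=\ka\one_{\max(|v|,|v'|)>R}$. Then $\ka-\ka^R$ is bounded. The function $\eta_R(x)=\|\ka^R(x)\|_{L^2}$ tends to $0$ in $L^2(\Omega)$. By the Cauchy--Schwarz inequality,
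\[
J_{\ka^R}(E,E)^2\le2\mu(E)\int_{E\cap\{|v|>R\}}\eta_R^2\,d\mu .
\]
For large $R$, a particle whose speed exceeds $R$ at some time crosses $\Omega$ repeatedly, with speeds that are all comparable. Hence $\int_0^1\eta_R^2(X_t)\one_{|\Xi_t|>R}\,dt\le C\|\eta_R\|_{L^2}^2$. Taking $E=\phi_tA$ and integrating in $t$, we get $[\ka^R]\le C\|\eta_R\|_{L^2}\to0$.
\end{proof}

\section{Optimality of the range}\label{s:cex}

We prove Theorem~\ref{t:sharp}. All our kernels have the form
\begin{equation}\label{ansatz}
\ka(x,v,v')=\xi(x,v)\,\xi(x,v')+\sum_{n\ge1}\ka^{(n)}(x,v,v'),\qquad0<\xi\le1 .
\end{equation}
Here $\ka^{(n)}\ge0$ is symmetric in $(v,v')$ and vanishes unless $(x,v)$ and $(x,v')$ both lie in a set $E_n$. The sets $E_n$ are disjoint, have positive measure, and satisfy
\begin{equation}\label{trap}
\int_{E_n}\xi\,d\mu\le\frac{\mu(E_n)}n,\qquad\Per(E_n)\le\frac{d}n\,\mu(E_n).
\end{equation}

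Symmetry gives {\bf A2}. Since $\ka>0$, Theorem~\ref{t:conv} applies. Each $\one_{O_j}$ is independent of $v$ and invariant under the flow, hence constant. So every solution converges to the Maxwellian. On the other hand, $J(E_n,E_n^c)\le\int_{E_n}\xi\,d\mu$ and $\mu(E_n)\to0$, so $h=0$. By the last assertion of Theorem~\ref{t:cheeger}, $\|S_t-P\|=1$ for all $t$.

It remains to arrange that $C^-(\infty)>0$ and $\|\ka\|_{p,q}<\infty$. The three constructions below cover all non-admissible pairs. The constants $c_n$ and $C_n$ do not depend on the small parameter $r_n$, which is chosen last.

\subsection{Narrow beams: $q\le2$, or $\frac1p+\frac2q>1$}

Let $\Omega$ be $\T^d$ or $(0,1)^d$, and let $V=0$. Write $x=(x_1,y)$ and $v=(v_1,\eta)$. Take disjoint balls $Y_n\Subset(0,1)^{d-1}$ of radii $r_n$, and set
\[
Q_n=\{n<|v_1|<n+1,\ |\eta|<r_n/n\},\qquad E_n=\{y\in Y_n,\ v\in Q_n\}.
\]
Particles leave $E_n$ only through $\partial Y_n$, with transverse speed less than $r_n/n$. Hence $\Per(E_n)\le(d-1)\mu(E_n)/n$.

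Let $\alpha_n\in C_c(Y_n)$ and $\zeta_n\in C_c(Q_n)$ take values in $[0,1]$, and set $\psi_n=\alpha_n(y)\zeta_n(v)$. Choose them so that $\int\psi_n\,d\mu\ge(1-\frac1{2n})\mu(E_n)$. Then $m_n:=\int\zeta_n\,dM\ge\frac12M(Q_n)\ge c_nr_n^{d-1}$. Define
\[
\xi=1-\sum_n\Big(1-\frac1{2n}\Big)\psi_n,\qquad\ka^{(n)}=\frac{\psi_n(x,v)\,\psi_n(x,v')}{m_n}.
\]
Then \eqref{trap} holds. The sums are locally finite in velocity, so {\bf A1} holds.

The collision frequency $b=\xi\,\Pi\xi+\sum_n\alpha_n^2\zeta_n$ is continuous and at most $2$, which gives {\bf A3'}. With $c=M\{|v_1|<1\}$, we have $b\ge c$ outside the sets $E_n$, and $b\ge c(1-\psi_n)+\psi_n^2\ge c/2$ on $E_n$. Hence $C^-(\infty)\ge c/2$.

Finally, $\|\ka^{(n)}(x)\|_{L^q}\le\one_{Y_n}(y)\,m_n^{2/q-1}$. The balls are disjoint, so $\|\ka\|_{\infty,2}\le2$. This is {\bf A3}, and it settles all pairs with $q\le2$. If $q>2$ and $\frac1p+\frac2q>1$, then
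\[
\|\ka^{(n)}\|_{p,q}\le C_n\,r_n^{(d-1)(\frac1p+\frac2q-1)},
\]
which is summable if the $r_n$ are small enough.

\subsection{Focusing: $p<d$}

In this construction and the next, the sets $E_n$ are invariant under the flow and contained in $\{|v|\le2\}$. We take $\xi=1/n$ on $E_n$ and $\xi=1$ elsewhere. Given a function $\sigma_n(x)\ge0$, we set
\begin{equation}\label{inv}
\ka^{(n)}=\sigma_n(x)\,\frac{\one_{E_n}(x,v)\,\one_{E_n}(x,v')}{\beta_{E_n}(x)},\qquad\text{so that}\quad\|\ka^{(n)}(x)\|_{L^q}=\sigma_n\,\beta_{E_n}^{2/q-1}.
\end{equation}
Both quantities are understood as $0$ where $\beta_{E_n}=0$. Then \eqref{trap} holds, $b\ge\sigma_n$ on $E_n$, and $b\ge M\{|v|>2\}$ on the invariant set $Z\setminus\bigcup_nE_n$. We fix disjoint open intervals $I_n\subset[1,2]$.

In case {\bf (D)}, let $\Omega$ be the unit ball, let $V$ be constant, and set $\omega_0=0$. In case {\bf (T)}, set $\omega_0=10$, and let $V$ be smooth and equal to $\frac12\omega_0^2|x|^2$ plus a constant for $|x|\le\frac14$. Define
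\[
E_n=\big\{(|v|^2+\omega_0^2|x|^2)^{1/2}\in I_n,\ |x\wedge v|<r_n\big\},\qquad\sigma_n=r_n^{-1}\one_{|x|<2r_n}.
\]
On the torus we add the restriction $|x|<\frac14$, and the energy bound then gives $|x|\le\frac15$ on $E_n$. The sets $E_n$ are invariant by conservation of energy and angular momentum.

A trajectory in $E_n$ is either a succession of chords, each traversed in time at most $2$, or a centered ellipse of period $\pi/5$. At a point closest to the origin, $x\cdot v=0$ and $|v|^2\ge\frac12$, so $|x|<\sqrt2\,r_n$. The speed is at most $2$. Hence, during $[0,4]$, the trajectory spends a time at least $r_n/2$ in $\{|x|<2r_n\}$. It follows that $\int_0^4b\circ\phi_t\,dt\ge\frac12$ on every $E_n$, and $C^-(\infty)>0$.

Let $|x|<2r_n$, with $r_n$ small. Then $(x,v)\in E_n$ as soon as $|v|$ lies in the middle third of $I_n$ and the angle between $x$ and $v$ has sine less than $\frac14$. So $\beta_{E_n}(x)\ge c_n$, and
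\[
\|\ka^{(n)}\|_{p,q}\le C_n\,r_n^{d/p-1}.
\]
This is summable if the $r_n$ are small enough.

\subsection{Whispering galleries: $q>2$ and $\frac2p+\frac2q>1$}

This obstruction is specific to case {\bf (D)}. It is a kinetic counterpart of the loss in the Strichartz estimates in convex domains \cite{Iva}. In the unit ball with constant potential, use \eqref{inv} with
\[
E_n=\{|v|\in I_n,\ |x\wedge v|>(1-r_n)|v|\},\qquad\sigma_n=1 .
\]
These sets are invariant and $b$ is bounded below, so $C^-(\infty)>0$.

Let $s=|x|-1+r_n$. If $s\le0$, then $\beta_{E_n}(x)=0$. If $s>0$, then $(x,v)\in E_n$ as soon as $|v|\in I_n$ and the cosine of the angle between $x$ and $v$ is less than $\sqrt s$ in absolute value. Hence $\beta_{E_n}(x)\ge c_n\sqrt s$. The exponent $p$ is finite here, and
\[
\|\ka^{(n)}\|_{p,q}^p\le C_n\int_0^{r_n}s^{p(\frac1q-\frac12)}\,ds .
\]
The integral converges precisely because $\frac1p+\frac1q>\frac12$, and it tends to $0$ with $r_n$. This completes the proof of Theorem~\ref{t:sharp}. \qed

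\begin{rque}\label{r:over}
If $1\le p<d/2$, both criteria fail in every geometry, because of overdamping. Take
\[
\ka=\sigma(x)=1+\sum_nnr_n^{-2}\one_{B(x_n,r_n)},
\]
with disjoint balls in $\Omega$ so small that $\sigma\in L^p$. Then $C^-(\infty)\ge1$. Also $h>0$, since $h$ is monotone in $\ka$ and is positive for $\ka=1$. Let $\psi_n(x)$ be a fixed bump function rescaled to the $n$-th ball, and let $u=S_t\psi_n$. As $D(u)=2\int\sigma(u-\Pi u)^2d\mu$,
\[
\Big|\frac d{dt}\langle u,\psi_n\rangle\Big|=|\langle u-\Pi u,v\cdot\nabla\psi_n\rangle|\le Cn^{-1/2}D(u)^{1/2}\|\psi_n\| .
\]
Thus $\langle S_T\psi_n,\psi_n\rangle\ge(1-C\sqrt{T/n})\|\psi_n\|^2$, while $\|P\psi_n\|=o(\|\psi_n\|)$. Hence $\|S_T-P\|=1$.
\end{rque}

\appendix
\section{A velocity averaging lemma}

Only interior compactness is used in this paper.

\begin{lem}\label{l:avg}
For every $T>0$ and every $n$, the map $u_0\mapsto\Pi U_tu_0$ is compact from $L^2$ to $L^2((0,T)\times\Omega_n)$.
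\end{lem}

\begin{proof}
We use the averaging lemma of DiPerna and Lions \cite{DPL}; see also \cite[Appendix B]{HKL}. If $g$ and $g_1$ are bounded in $L^2_{\rm loc}(\R\times\Omega\times\R^d)$ and $\partial_tg+v\cdot\nabla_xg=\operatorname{div}_vg_1$, then $\int g\zeta\,dv$ is bounded in $H^{1/4}_{\rm loc}(\R\times\Omega)$ for each $\zeta\in C_c^\infty(\R^d)$.

This applies to $g=U_tu_0$ and $g_1=g\nabla V$. Take $\zeta=\zeta_R\Mc$, where $0\le\zeta_R\le1$ is a cutoff equal to $1$ for $|v|\le R$. By Rellich's theorem, $u_0\mapsto\Pi(\zeta_RU_tu_0)$ is compact. By the Cauchy--Schwarz inequality, the remainder has operator norm at most $C\,M\{|v|>R\}^{1/2}$, which tends to $0$.
\end{proof}

\end{document}
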